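\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ones}{\vec{1}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\z}{\vec{z}}
\newcommand{\p}{\vec{p}}
\newcommand{\g}{\vec{g}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vq}{\vec{q}}
\newcommand{\vr}{\vec{r}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vw}{\vec{v}}
\newcommand{\vA}{\vec{A}}
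\newcommand{\vB}{\vec{B}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\title{A Deterministic Parallel Double Greedy Algorithm\\ for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a non-negative submodular set function can be maximized in parallel without randomness. For every fixed $\eps>0$, we give a deterministic algorithm that achieves a $1/2-\eps$ approximation with $O(1/\eps^3)$ rounds of function evaluations and $O_\eps(n)$ evaluations in total. The factor $1/2$ and the linear number of evaluations are both optimal. The best approximation previously known for a deterministic algorithm with a constant number of rounds was $1/4-\eps$. If polynomially many evaluations are allowed, we reduce the number of rounds to $O(1/\eps)$. Our main algorithm does not estimate the multilinear extension. It runs double greedy on a partition of the ground set into a constant number of classes, which it repeatedly splits and merges.
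\end{abstract}

\section{Introduction}

A set function $f$ on a ground set $V$ of $n$ elements is submodular if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$. We consider the problem of maximizing a non-negative submodular function, given an oracle that evaluates it. The problem contains maximum cut and maximum directed cut, and its approximability is settled. Feige, Mirrokni and Vondr\'ak~\cite{FMV11} showed that improving on $1/2$ by a constant requires exponentially many evaluations. The randomized double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS15} attains $1/2$, and Buchbinder and Feldman~\cite{BF18} attained it deterministically with $O(n^2)$ evaluations.

Both of these algorithms decide on one element at a time. Balkanski and Singer~\cite{BS18} proposed to measure the parallelism of an algorithm by its \emph{adaptivity}: the number of rounds of queries it makes, where the queries of a round may depend only on the answers from earlier rounds. Ene, Nguyen and Vladu~\cite{ENV18}, and independently Chen, Feldman and Karbasi~\cite{CFK19}, showed that $\tilde O(1/\eps)$ rounds suffice for a $1/2-\eps$ approximation. The second work needs only a linear number of evaluations.

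These parallel algorithms are deterministic if they have an oracle for the multilinear extension of $f$ and its gradient. With an oracle for $f$ itself they rely on random sampling, and the sampling is hard to remove. For example, $k$-wise independence for constant $k$ can lose a factor of $\Omega(\sqrt{\log n})$~\cite{CUV26}. Only very recently, Adamczyk, Ueltzen and Vondr\'ak~\cite{AUV26} constructed a fixed family of $n^{O(\eps^{-2}\log(1/\eps))}$ sets that contains a $1/4-\eps$ approximation for every $f$.No fixed family of polynomial size can do better than $1/4$~\cite{FMV11,AUV26}. To our knowledge, no deterministic algorithm with polynomially many queries was known to do better either, even in polylogarithmically many rounds. One could thus have any two of the following, but not all three: determinism, constant adaptivity, and an approximation close to $1/2$.

\medskip
\textbf{Our contribution.} We obtain all three properties at once, and with a linear number of queries.

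\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1/2)$, there is a deterministic algorithm that, given an oracle for a submodular function $f:2^V\to\R_+$, has the following guarantees:
\begin{itemize}
\item It returns a set of value at least $(\frac12-\eps)\max_{S\subseteq V} f(S)$;
\item It uses $O(1/\eps^3)$ rounds of adaptivity;
\item It evaluates $f$ on at most $2^{\poly(1/\eps)}\cdot n$ sets in total.
\end{itemize}
\end{theorem}

With more queries, we match the number of rounds that \cite{CFK19} use when they have an oracle for the multilinear extension.

\begin{theorem}
\label{thm:rounds}
For every $\eps\in(0,1/2)$, there is a deterministic $1/2-\eps$ approximation algorithm that uses $O(1/\eps)$ rounds of adaptivity and $n^{\poly(1/\eps)}$ evaluations of $f$.
\end{theorem}

A short argument shows that the dependence on $n$ in Theorem~\ref{thm:main} cannot be improved, however many rounds are allowed.

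\begin{proposition}
\label{prop:lower}
Every deterministic algorithm with approximation guarantee $\rho>1/4$ makes at least $(1-\frac{1}{4\rho})n-2$ queries on some instance.
\end{proposition}

For fixed $\eps$, therefore, the adaptivity and the query complexity in Theorem~\ref{thm:main} are optimal up to constant factors. The dependence on $\eps$ is not settled. Our query bound is exponential in a large power of $1/\eps$, and we do not obtain $O(1/\eps)$ rounds and linearly many queries from a single algorithm.

\medskip\noindent
{\bf Related work.} We use results of \cite{AUV26} and of Chekuri, Ueltzen and Vondr\'ak~\cite{CUV26} as black boxes. Theorem~\ref{thm:rounds} is a fairly direct combination of \cite{AUV26} with ideas from \cite{ENV18,CFK19}. Theorem~\ref{thm:main} is our main contribution, and it uses these black boxes only to obtain a constant-factor approximation to a cut problem.

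For directed cuts in an explicit graph, double greedy has been run in the distributed setting on the classes of a proper or defective coloring~\cite{CLS17,KS18}. There the edges show which elements interact, and the interactions do not depend on the current solution. We have neither advantage. Buchbinder and Feldman~\cite{BF24} derandomize sequential algorithms for matroid constraints through an extension that samples whole subsets independently. The extension that we use is a special case of the semidefinite extension of~\cite{AUV26}. Refining a partition to increase a bounded potential is the idea behind regularity lemmas, see e.g.~\cite{FK99}. Further results on randomized algorithms concern adaptivity~\cite{LLV20} and lower bounds on the number of queries~\cite{LFKK22}.

\subsection{Our techniques}

The parallel double greedy algorithms of \cite{ENV18,CFK19} keep two points $\x\le\y$ in $[0,1]^V$. They move the points towards each other, at rates computed from the gradient of the multilinear extension $F$. If $\p$ is the projection of an optimal solution onto the box $[\x,\y]$, then $F(\x)+F(\y)+2F(\p)$ essentially never decreases. It starts at twice the optimum or more, and it ends at $4F(\x)$. One way to derandomize this process is to estimate $F$ using a distribution from~\cite{AUV26}. This gives Theorem~\ref{thm:rounds}, but the support of that distribution has size $n^{\poly(1/\eps)}$.

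For Theorem~\ref{thm:main} we give up on estimating $F$. We keep a partition $\cP$ of $V$ into a constant number of classes, and we use the extension $F_\cP$ in which the elements of a class share their randomness. At $\x$ and $\y$ this extension can be computed exactly with a constant number of queries. A vector of marginal values along each class plays the role of the gradient, and it costs $O_\eps(n)$ queries. This substitute is accurate only if $f$ is nearly modular inside the classes. A step of size $\eta$ incurs an error of order $\eta\nu$, where $\nu$ measures the failure of modularity. It is not clear how to make $\nu$ small in advance, because it depends on $\x$ and $\y$, which in turn depend on the partition. We let the partition evolve with the solution, and we do not require $\nu$ to be small in any given step. Three observations make this work.

First, splitting a class never decreases $F_\cP$ at any point, including the unknown point $\p$. If we split every class along a cut that witnesses a constant fraction of its non-modularity, then the values at $\x$ and $\y$ go up by enough to pay for the error of the step, up to second-order terms (Lemma~\ref{lem:split}). Such cuts can be found in a fixed family of $O(n)$ sets.

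Second, the second-order terms need a new bound. In \cite{ENV18,CFK19} they are controlled through the monotonicity of the gradients along the run, which is lost when the partition changes. We instead average $F_\cP$ over small shifts in the direction $\ones$. This is a one-dimensional form of randomized smoothing~\cite{DBW12}, and it gives a bound that holds for every partition (Lemma~\ref{lem:smooth}).

Third, splitting multiplies the number of classes, so after every step we merge the classes using a random map. In expectation this costs almost nothing at any fixed point, again including $\p$ (Lemma~\ref{lem:merge}). The map is defined on classes and not on elements, so the total number of random bits does not depend on $n$. We try all of their values in parallel.

\medskip
{\bf Paper outline.} Section~\ref{sec:dynamics} studies the effect of moving, splitting and merging. Section~\ref{sec:algorithm} assembles these operations into the algorithm of Theorem~\ref{thm:main}. Section~\ref{sec:rounds} proves Theorem~\ref{thm:rounds}, and the appendix proves Proposition~\ref{prop:lower}.

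\section{Preliminaries}

Throughout, $V=[n]$ with $n\ge2$, and $f:2^V\to\R_+$ is submodular. We fix an optimal set $O$ and let $M=f(O)$. The algorithms know neither $O$ nor $M$.

\medskip
{\bf Basic notation.} We write $f(T\mid R)=f(R\cup T)-f(R)$. The indicator vector of $T$ is $\ones_T$, the all-ones vector is $\ones$, and $\g(T)=\sum_{i\in T}g_i$. Inequalities between vectors are coordinate-wise.

Let $C\subseteq V$, and let $h:2^C\to\R$ be submodular with $h(\emptyset)=0$. The \emph{greedy vector} of $h$ is given by $g_i=h(C\cap[i])-h(C\cap[i-1])$ for $i\in C$. We measure how far $h$ is from being modular by
\[ I_h(T)=h(T)+h(C\setminus T)-h(C)\ \ge 0, \qquad \nu(h)=\max_{T\subseteq C}I_h(T). \]

The next three lemmas are standard.

\begin{lemma}
\label{lem:greedy}
The greedy vector satisfies $\g(C)=h(C)$, and $\g(T)\le h(T)\le \g(T)+\nu(h)$ for all $T\subseteq C$.
\end{lemma}
\begin{proof}
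The sum $\g(C)$ telescopes. For $i\in T$, submodularity gives $g_i\le h(T\cap[i])-h(T\cap[i-1])$, and so $\g(T)\le h(T)$. The two quantities $h(T)-\g(T)$ and $h(C\setminus T)-\g(C\setminus T)$ are therefore non-negative, and their sum is $I_h(T)$.
\end{proof}

\begin{lemma}
\label{lem:stable}
Let $S$ be a fixed set. Let $R$ be a random set, with arbitrary correlations, such that every element lies in $R\triangle S$ with probability at most $\lambda$. Then $\E f(R)\ge(1-2\lambda)f(S)$.
\end{lemma}
\begin{proof}
The Lov\'asz extension of $f$ is convex~\cite{Lov83}, so $\E f(R)\ge\int_0^1 f(\{i:\Pr[i\in R]\ge t\})\,dt$. The integrand is non-negative, and it equals $f(S)$ for $\lambda<t\le1-\lambda$.
\end{proof}

The update rule of double greedy~\cite{BFNS15} is captured by the function
\[ \psi(r;a,b)=ra+(1-r)b-2\max\{(1-r)a,\ rb\}. \]
For $\gamma\le1/4$ with $1/\gamma$ an integer, let $\Gamma_\gamma=\{\gamma,2\gamma,\dots,1-\gamma\}$.

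\begin{lemma}
\label{lem:rate}
If $a+b\ge0$, then $\max_{r\in\Gamma_\gamma}\psi(r;a,b)\ge-3\gamma(a+b)$.
\end{lemma}
\begin{proof}
Suppose that $a,b>0$. At $r=a/(a+b)$ we have $\psi=(a-b)^2/(a+b)\ge0$. The function $\psi$ is $3(a+b)$-Lipschitz in $r$, and some point of $\Gamma_\gamma$ is within distance $\gamma$ of this $r$. If $b\le0$, then $a\ge-b\ge0$, and $r=1-\gamma$ gives $\psi\ge(1-4\gamma)a\ge0$. The case $a\le0$ is symmetric.
\end{proof}

We rely on the following results from previous work. Part (a) is the cited theorem with its error parameter set to $1/8$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{AUV26}}]
\label{thm:auv}
\leavevmode
\begin{itemize}
\item[(a)] There is an absolute constant $d\in\mathbb{N}$ with the following property. For every $m\ge2$ there is a family $\cF_m$ of at most $m^d$ subsets of $[m]$ such that $\max_{S\in\cF_m}\phi(S)\ge\frac18\max_{S\subseteq[m]}\phi(S)$ for every submodular $\phi:2^{[m]}\to\R_+$.
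\item[(b)] For every $n\ge2$ and $\delta\in(0,1)$ there is a distribution $\cD_{n,\delta}$ on subsets of $[n]$, with support of size $n^{\poly(1/\delta)}$, such that $(1-\delta)\E\phi(U)\le\E_{B\sim\cD_{n,\delta}}\phi(B)\le\E\phi(U)$ for every submodular $\phi:2^{[n]}\to\R_+$. Here $U$ is a uniformly random subset of $[n]$.
\end{itemize}
\end{theorem}

\begin{lemma}[{\cite[Section 2.3]{CUV26}}]
\label{lem:cuv}
Let $I:2^V\to\R_+$ be submodular, with $I(\emptyset)=0$ and $I(T)=I(V\setminus T)$ for all $T$. Let $\cP_1,\dots,\cP_d$ be partitions of $V$ whose common refinement consists of singletons, and let $U_j$ be a uniformly random union of classes of $\cP_j$. Then $\max_{T\subseteq V}I(T)\le2\sum_{j=1}^d\E\, I(U_j)$.
\end{lemma}

Together they give a family of cuts of linear size. From now on, $\kappa=16d$.

\begin{lemma}
\label{lem:cuts}
There is a family $\cT$ of $O(n)$ subsets of $V$, depending only on $n$, such that $\max_{T\in\cT}I_h(T\cap C)\ge\nu(h)/\kappa$ for every $C\subseteq V$ and every submodular $h:2^C\to\R$ with $h(\emptyset)=0$.
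\end{lemma}
\begin{proof}
Let $m=\lceil n^{1/d}\rceil$ and identify $V$ with a subset of $[m]^d$. For $j\in[d]$ and $S\subseteq[m]$, let $T_{j,S}$ be the set of elements whose $j$-th coordinate lies in $S$. Take $\cT=\{T_{j,S}:j\in[d],\ S\in\cF_m\}$, which has at most $dm^d\le d2^dn$ members.

Apply Lemma~\ref{lem:cuv} to $I(T)=I_h(T\cap C)$ and the $d$ coordinate partitions. It gives $j$ and $S\subseteq[m]$ with $I(T_{j,S})\ge\nu(h)/(2d)$. The function $S\mapsto I(T_{j,S})$ is non-negative and submodular, so restricting $S$ to $\cF_m$ loses a factor of at most $8$.
\end{proof}

\section{Double Greedy Dynamics on a Partition}
\label{sec:dynamics}

Let $\cP$ be a partition of $V$. Give each class $C\in\cP$ an independent threshold $\theta_C$, uniform in $(0,1]$. For $\vu\in[0,1]^V$, define
\[ R_\cP(\vu)=\bigcup_{C\in\cP}\{i\in C:\theta_C\le u_i\},\qquad F_\cP(\vu)=\E f(R_\cP(\vu))\in[0,M]. \]
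If there is one class, $F_\cP$ is the Lov\'asz extension. If the classes are singletons, it is the multilinear extension. We call $\vu$ \emph{flat} if it is constant on every class. In that case $R_\cP(\vu)$ is a union of classes.

We first compare different partitions. The next lemma is a special case of the comparison inequality in~\cite[Section 2]{AUV26}. We give a direct proof, which we will use again.

\begin{lemma}
\label{lem:refine}
If $\cQ$ refines $\cP$, then $F_\cQ(\vu)\ge F_\cP(\vu)$ for all $\vu$.
\end{lemma}
\begin{proof}
It suffices to split one class $C$ into $T$ and $C\setminus T$. Fix the thresholds of the other classes. Let $S(\theta,\theta')$ be the sampled set when $T$ has threshold $\theta$ and $C\setminus T$ has threshold $\theta'$. The union and the intersection of $S(\theta,\theta')$ and $S(\theta',\theta)$ are $S(\theta,\theta)$ and $S(\theta',\theta')$, in some order. Hence
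\begin{equation}
\label{eq:J}
J(\theta,\theta'):=f(S(\theta,\theta'))+f(S(\theta',\theta))-f(S(\theta,\theta))-f(S(\theta',\theta'))\ge0 .
\end{equation}
The split increases the expected value by $\frac12\E J(\theta,\theta')$, where $\theta,\theta'$ are independent and uniform.
\end{proof}

\begin{lemma}
\label{lem:merge}
Let $K,N$ be positive integers, and let the coordinates of $\vu$ be multiples of $1/N$. Let $\pi:\cQ\to[K]$ be a uniformly random map, and form $\cQ^\pi$ by merging the classes of $\cQ$ that have the same image. Then $\E_\pi F_{\cQ^\pi}(\vu)\ge F_\cQ(\vu)-2M\sqrt{N/K}$.
\end{lemma}
\begin{proof}
A threshold $\theta$ matters only through its \emph{cell} $\lceil N\theta\rceil\in[N]$. Draw thresholds $\theta_1,\dots,\theta_K$ for the possible images of $\pi$, and let $m(j)$ be the fraction of them that lie in cell $j$. Given these thresholds, the randomness of $\pi$ gives the classes of $\cQ$ independent cells with distribution $m$.

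We can generate these cells as follows. Each class $C\in\cQ$ draws a uniform cell $j_C$, independently of everything else. It keeps this cell with probability $\min\{1,Nm(j_C)\}$. Otherwise it draws a new cell $j$ with probability proportional to $(m(j)-1/N)^+$. The initial cells define a set $S$ that is distributed as $R_\cQ(\vu)$, and the final cells define a set $R$ that is distributed as $R_{\cQ^\pi}(\vu)$.

Now condition only on the initial cells. Each $m(j)$ has mean $1/N$ and variance at most $1/(NK)$. So class $C$ changes its cell with probability at most $\E(1-Nm(j_C))^+\le\sqrt{N/K}$. Apply Lemma~\ref{lem:stable} and average over the initial cells.
\end{proof}

\smallskip
{\bf The smoothed extension.} In this section and the next, $1/\eps$ is an integer, $\eps\le1/(12\kappa)$, and
\[ \eta=\eps^3,\qquad \beta=4\kappa\eta,\qquad \omega=3\beta\le\eps . \]
Let $s$ be uniform in $\{0,\eta,2\eta,\dots,\eps-\eta\}$. For $C\in\cP$ and $T\subseteq C$, define
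\[ G_\cP(\vu)=\E_s F_\cP(\vu+s\ones),\qquad h_C^{\vu}(T)=\E f\big(T\mid R_\cP(\vu)\setminus C\big),\qquad H_C^{\vu}(T)=\E_s\, h_C^{\vu+s\ones}(T). \]
The functions $h^{\vu}_C$ and $H^{\vu}_C$ are submodular and vanish on $\emptyset$. Let $\g^{\,\vu}\in\R^V$ be the vector whose restriction to each class $C$ is the greedy vector of $H_C^{\vu}$, and let $\nu^{\vu}=\sum_{C\in\cP}\nu(H_C^{\vu})$. These quantities depend on $\cP$, which will be clear from the context.

If $\vu\le\vw$, then $R_\cP(\vu)\subseteq R_\cP(\vw)$. By submodularity, $H_C^{\vu}-H_C^{\vw}$ is then a non-decreasing set function. In particular,
\begin{equation}
\label{eq:mono}
\g^{\,\vu}\ge\g^{\,\vw}\qquad\text{and}\qquad 0\le H_C^{\vu}(T)-H_C^{\vw}(T)\le H_C^{\vu}(C)-H_C^{\vw}(C).
\end{equation}
We call $\z$ \emph{admissible} if it is flat and lies in $[2\eps,1-3\eps]^V$. For such a point, the change of the greedy vectors in a window of radius $\omega$ is measured by
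\[ \mu^{\z}=\ip{\g^{\,\z-\omega\ones}-\g^{\,\z+\omega\ones}}{\ones}=\sum_{C\in\cP}\big(H_C^{\z-\omega\ones}(C)-H_C^{\z+\omega\ones}(C)\big). \]

\begin{lemma}
\label{lem:smooth}
If $\z$ is admissible, then $|\ip{\g^{\,\z}}{\ones}|\le M/\eps$ and $\mu^{\z}\le48\kappa\eps M$.
\end{lemma}
\begin{proof}
For a flat point $\vu\in[\eps,1-\eps]^V$, let $D(\vu)=\sum_Ch_C^{\vu}(C)$. This is the derivative at $t=0$ of $t\mapsto F_\cP(\vu+t\ones)$. By submodularity this function is concave on $[-\eps,\eps]$, and its values lie in $[0,M]$. Hence $|D(\vu)|\le M/\eps$. The first claim follows because $\ip{\g^{\,\z}}{\ones}=\E_sD(\z+s\ones)$.

Let $m=\eps/\eta$, $j=\omega/\eta$ and $D_k=D(\z+k\eta\ones)$. For $-j\le k< m+j$ the point $\z+k\eta\ones$ lies in $[\eps,1-\eps]^V$. Therefore
\[ \mu^{\z}=\frac1m\sum_{k=0}^{m-1}(D_{k-j}-D_{k+j})=\frac1m\sum_{k=-j}^{j-1}(D_k-D_{k+m})\le\frac{2j}{m}\cdot\frac{2M}{\eps}=\frac{4\omega M}{\eps^2}=48\kappa\eps M. \qedhere \]
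\end{proof}

\smallskip
{\bf Moving the two points.} For $\x\le\y$, let $\p$ be the point that agrees with $\y$ on $O$ and with $\x$ elsewhere. The analysis follows the potential
\[ \Psi_\cP(\x,\y)=G_\cP(\x)+G_\cP(\y)+2G_\cP(\p). \]
We first show in what sense $\g$ acts as a gradient of $G_\cP$.

\begin{lemma}
\label{lem:linear}
Let $\vu\le\vw$ lie in $[2\eps,1-3\eps]^V$. Suppose that for each class $C$, the intervals $(u_i,v_i]$ with $i\in C$ are contained in a single interval of length $\eta$. Let $\z\in[0,1-\eps]^V$.
\begin{itemize}
\item[(a)] If $\z\le\vu$, then $G_\cP(\vw)-G_\cP(\vu)\le\ip{\g^{\,\z}}{\vw-\vu}+\eta\nu^{\z}$.
\item[(b)] If $\z\ge\vw$, then $G_\cP(\vw)-G_\cP(\vu)\ge\ip{\g^{\,\z}}{\vw-\vu}-\eta\nu^{\z}$.
\end{itemize}
The term $\eta\nu^{\z}$ can be dropped in (a) if $\vw$ is flat, and in (b) if $\vu$ is flat.
\end{lemma}
\begin{proof}
Go from $\vu$ to $\vw$ one class at a time, and consider the turn of class $C$. If $\theta_C=s+t$, then the sampled part of $C$ grows from $S_t=\{i\in C:t\le u_i\}$ to $S'_t=\{i\in C:t\le v_i\}$. These sets differ only for $t$ in an interval of length $\eta$. The sampled part of $V\setminus C$ is independent of $\theta_C$. It contains $R_\cP(\z+s\ones)\setminus C$ in case (a), and it is contained in that set in case (b). By submodularity, the change in $G_\cP$ is thus at most
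\[ \int\big(H_C^{\z}(S'_t)-H_C^{\z}(S_t)\big)\,dt \]
in case (a), and at least this integral in case (b).

By Lemma~\ref{lem:greedy}, the integrand is within $\nu(H^{\z}_C)$ of $\g^{\,\z}(S'_t\setminus S_t)$, and both are zero when $S'_t=S_t$. Moreover, $\int\g^{\,\z}(S'_t\setminus S_t)\,dt=\sum_{i\in C}g^{\z}_i(v_i-u_i)$. Summing over the classes gives (a) and (b).

If $\vw$ is flat and $S'_t\ne S_t$, then $S'_t=C$, and Lemma~\ref{lem:greedy} shows that the integrand is at most $\g^{\,\z}(S'_t\setminus S_t)$. If $\vu$ is flat and $S'_t\ne S_t$, then $S_t=\emptyset$, and the integrand is at least $\g^{\,\z}(S'_t\setminus S_t)$.
\end{proof}

\begin{lemma}
\label{lem:move}
Let $\x,\y$ be admissible with $\y\ge\x+\eta\ones$, and let $\va=\g^{\,\x}$ and $\vb=-\g^{\,\y}$. For $\vr\in[0,1]^V$, let $\x'=\x+\eta\vr$ and $\y'=\y-\eta(\ones-\vr)$. Then
\[ \Psi_\cP(\x',\y')-\Psi_\cP(\x,\y)\ge\eta\sum_{i\in V}\psi(r_i;a_i,b_i)-\eta(\mu^{\x}+\mu^{\y})-2\eta(\nu^{\x}+\nu^{\y}). \]
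\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:linear}(b) to $\x\le\x'$ with $\z=\x+\omega\ones$, and Lemma~\ref{lem:linear}(a) to $\y'\le\y$ with $\z=\y-\omega\ones$. Since $\x$ and $\y$ are flat, these bounds and \eqref{eq:mono} give
\begin{align*}
G_\cP(\x')-G_\cP(\x)&\ge\eta\ip{\g^{\,\x+\omega\ones}}{\vr}\ge\eta\ip{\va}{\vr}-\eta\mu^{\x},\\
G_\cP(\y')-G_\cP(\y)&\ge-\eta\ip{\g^{\,\y-\omega\ones}}{\ones-\vr}\ge\eta\ip{\vb}{\ones-\vr}-\eta\mu^{\y}.
\end{align*}
Let $\p'$ agree with $\y'$ on $O$ and with $\x'$ elsewhere, and let $\vq$ agree with $\y$ on $O$ and with $\x'$ elsewhere. Then $\p\le\vq\le\y$ and $\x\le\p'\le\vq$. Part (b) with $\z=\y$ and part (a) with $\z=\x$ give
\begin{align*}
G_\cP(\vq)-G_\cP(\p)&\ge-\eta\sum_{i\notin O}r_ib_i-\eta\nu^{\y},\\
G_\cP(\p')-G_\cP(\vq)&\ge-\eta\sum_{i\in O}(1-r_i)a_i-\eta\nu^{\x}.
\end{align*}
Add the first two inequalities to twice the last two. Element $i$ contributes at least $\eta\psi(r_i;a_i,b_i)$, whether or not it belongs to $O$.
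\end{proof}

\smallskip
{\bf Splitting the classes.} By Lemmas~\ref{lem:rate} and~\ref{lem:smooth}, the only error in Lemma~\ref{lem:move} that can be large is $2\eta(\nu^{\x}+\nu^{\y})$. The next lemma recovers it. The gains from splitting different classes need not add up, since splitting one class changes the distribution seen by the others. In the proof we therefore split each class only with a small probability, and then use Lemma~\ref{lem:refine} to split the rest for free.

\begin{lemma}
\label{lem:split}
Let $\z$ be admissible and let $\|\vu-\z\|_\infty\le\eta$. For each $C\in\cP$, let $T_C\subseteq C$ satisfy $I_{H_C^{\z}}(T_C)\ge\nu(H_C^{\z})/\kappa$. If $\cQ$ refines $\cP$ and every $T_C$ is a union of classes of $\cQ$, then
\[ G_\cQ(\vu)\ge G_\cP(\vu)+2\eta\nu^{\z}-\beta\mu^{\z}, \]
where $\nu^{\z}$ and $\mu^{\z}$ refer to $\cP$.
\end{lemma}
\begin{proof}
Fix the shift $s$. Let $t_C\in[2\eps,1-2\eps]$ be the value of $\z+s\ones$ on $C$, and let
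\[ \lambda_C=\frac{\beta}{t_C(1-t_C)}\le\frac{\beta}{\eps}\le1 . \]
We process the classes of $\cP$ one at a time. Class $C$ is split into $T_C$ and $C\setminus T_C$ with probability $\lambda_C$, independently of the other classes. Since $\cQ$ refines every possible outcome, Lemma~\ref{lem:refine} shows that $F_\cQ(\vu+s\ones)-F_\cP(\vu+s\ones)$ is at least the sum of the expected gains of these steps.

We first show that the sampled set stays close to $R_\cP(\z+s\ones)$ in distribution. The coordinates of $\vu+s\ones$ on $C$ lie in $[t_C-\eta,t_C+\eta]$. After $C$ has been processed, the probability that all of $C$ is sampled is at least
\[ (t_C-\eta)-\lambda_C(t_C-\eta)(1-t_C+\eta)\ge t_C-\eta-2\beta\ge t_C-\omega . \]
The probability that some element of $C$ is sampled is at most
\[ (t_C+\eta)+\lambda_C(t_C+\eta)(1-t_C-\eta)\le t_C+\eta+2\beta\le t_C+\omega . \]
The same bounds hold before $C$ is processed. So the sampled part of $C$ can be coupled with a uniform $\theta_C$ in such a way that it equals $C$ when $\theta_C\le t_C-\omega$ and is empty when $\theta_C>t_C+\omega$. Different classes are independent. Hence, when we process $C$, the sampled part $R$ of $V\setminus C$ can be coupled so that
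\begin{equation}
\label{eq:sandwich}
R_\cP(\z+(s-\omega)\ones)\setminus C\ \subseteq\ R\ \subseteq\ R_\cP(\z+(s+\omega)\ones)\setminus C .
\end{equation}

The expected gain from processing $C$ is $\frac{\lambda_C}{2}\E J(\theta,\theta')$, where $J\ge0$ is defined in \eqref{eq:J}. With probability $2(t_C-\eta)(1-t_C-\eta)\ge t_C(1-t_C)$, one of $\theta,\theta'$ is at most $t_C-\eta$ and the other exceeds $t_C+\eta$. This event is independent of $R$, and when it occurs,
\[ J(\theta,\theta')=f(T_C\mid R)+f(C\setminus T_C\mid R)-f(C\mid R). \]
By \eqref{eq:sandwich} and submodularity, the expected gain is therefore at least
\[ \frac{\beta}{2}\Big(h_C^{\z+(s+\omega)\ones}(T_C)+h_C^{\z+(s+\omega)\ones}(C\setminus T_C)-h_C^{\z+(s-\omega)\ones}(C)\Big). \]
Averaging over $s$ and using \eqref{eq:mono}, the expression in parentheses becomes
\[ H_C^{\z+\omega\ones}(T_C)+H_C^{\z+\omega\ones}(C\setminus T_C)-H_C^{\z-\omega\ones}(C)\ \ge\ I_{H_C^{\z}}(T_C)-2\big(H_C^{\z-\omega\ones}(C)-H_C^{\z+\omega\ones}(C)\big). \]
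Summing over the classes gives $G_\cQ(\vu)-G_\cP(\vu)\ge\frac\beta2(\nu^{\z}/\kappa-2\mu^{\z})$. The lemma follows since $\beta=4\kappa\eta$.
\end{proof}

\section{Deterministic Parallel Double Greedy Algorithm}
\label{sec:algorithm}

Each iteration of the algorithm moves the two points, splits the classes, and merges them again. We first describe it as a procedure that makes a few random choices (Figure~\ref{fig:algo}), and then enumerate these choices. We use the parameters
\[ N=\eps^{-5},\qquad K=\eps^{-13},\qquad L=(1-5\eps)/\eta , \]
and the family $\cT$ of Lemma~\ref{lem:cuts}.

\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{PartitionDoubleGreedy}{$f$}
\State $\cP\gets\{V\}$, \ $\x\gets2\eps\ones$, \ $\y\gets(1-3\eps)\ones$
\For{$t=1,\dots,L$}
\State $\va\gets\g^{\,\x}$, \ $\vb\gets-\g^{\,\y}$ \label{line:grad}
\ForAll{$i\in V$}
\State $r_i\gets$ a maximizer of $\psi(r;a_i,b_i)$ over $r\in\Gamma_{\eps^2}$
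\EndFor
\ForAll{$C\in\cP$ and $\z\in\{\x,\y\}$}
\State $T_C^{\z}\gets$ a maximizer of $I_{H_C^{\z}}$ over $\{T\cap C:T\in\cT\}$ \label{line:cut}
\EndFor
\State $\cQ\gets$ the partition obtained by splitting each $C\in\cP$ along $T_C^{\x}$ and $T_C^{\y}$
\State $\x\gets\x+\eta\vr$, \ $\y\gets\y-\eta(\ones-\vr)$
\State Choose $\pi:\cQ\to[K]$ uniformly at random \label{line:hash}
\State $\cP\gets$ the partition obtained by splitting each class of $\cQ^\pi$ by the value of $x_i$
\EndFor
\State \Return the union of classes of $\cP$ that has the largest value
\EndProcedure
\end{algorithmic}
\caption{One run of the algorithm. Ties are broken by a fixed rule. The deterministic algorithm performs, in parallel, one run for every sequence of choices on line~\ref{line:hash}, and returns the best set found.}
\label{fig:algo}
\end{figure}

After $t$ iterations we have $\y-\x=(L-t)\eta\ones$. The point $\x$ only increases and the point $\y$ only decreases, and their coordinates are multiples of $\eta\eps^2=1/N$. The last line of the loop makes both points flat, so they are admissible at the start of every iteration. It also ensures that $|\cP|\le KN$, and hence $|\cQ|\le4KN$.

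\smallskip
{\bf Implementation of an iteration.} Let $\z\in\{\x,\y\}$. Since $\z$ is flat, $H_C^{\z}(T)$ is a weighted average of the values $f(R\cup T)-f(R)$, where $R$ ranges over the unions of classes other than $C$. The weights are determined by $\z$. Lines~\ref{line:grad} and~\ref{line:cut} use $H_C^{\z}$ only on the prefixes $C\cap[i]$ and on the sets $C\cap T$ and $C\setminus T$ with $T\in\cT$. All the required queries are known at the start of the iteration. So an iteration can be carried out exactly in one round, with at most
\begin{equation}
\label{eq:queries}
2^{|\cP|}\big(n+|\cP|(2|\cT|+1)\big)=2^{O(KN)}\cdot n
\end{equation}
queries. The final line takes one more round and at most $2^{KN}$ queries.

\smallskip
{\bf Analysis of the approximation guarantee.} Let $\Psi^{(t)}$ denote the value of $\Psi_\cP(\x,\y)$ after $t$ iterations.

\begin{lemma}
\label{lem:invariant}
For $0\le t<L$, conditioned on the first $t$ iterations, $\E\,\Psi^{(t+1)}\ge\Psi^{(t)}-500\kappa^2\eps\eta M$.
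\end{lemma}
\begin{proof}
Let $\cP,\x,\y$ be the state at the start of iteration $t+1$, and let $\cP',\x',\y'$ be the state at its end. The conditioning fixes $\x'$, $\y'$ and $\cQ$.

By \eqref{eq:mono} we have $\va+\vb\ge\vec0$, and by Lemma~\ref{lem:smooth} we have $\ip{\va+\vb}{\ones}\le2M/\eps$. Lemma~\ref{lem:rate} then gives $\sum_i\psi(r_i;a_i,b_i)\ge-6\eps M$. So, by Lemma~\ref{lem:move},
\[ \Psi_\cP(\x',\y')\ge\Psi_\cP(\x,\y)-6\eps\eta M-\eta(\mu^{\x}+\mu^{\y})-2\eta(\nu^{\x}+\nu^{\y}). \]

By Lemma~\ref{lem:cuts}, the sets chosen on line~\ref{line:cut} satisfy the hypothesis of Lemma~\ref{lem:split}. We apply that lemma with $(\z,\vu)=(\x,\x')$ and with $(\z,\vu)=(\y,\y')$, and we apply Lemma~\ref{lem:refine} to the third term of the potential. This gives
\[ \Psi_\cQ(\x',\y')\ge\Psi_\cP(\x',\y')+2\eta(\nu^{\x}+\nu^{\y})-\beta(\mu^{\x}+\mu^{\y}). \]

The potential evaluates the extension at points whose coordinates are multiples of $1/N$, with total weight $4$. Since $\cP'$ refines $\cQ^\pi$, Lemmas~\ref{lem:refine} and~\ref{lem:merge} give
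\[ \E_\pi\Psi_{\cP'}(\x',\y')\ge\Psi_\cQ(\x',\y')-8M\sqrt{N/K}=\Psi_\cQ(\x',\y')-8\eps\eta M. \]

When we add the three inequalities, the terms $\nu^{\x}$ and $\nu^{\y}$ cancel. By Lemma~\ref{lem:smooth}, the remaining loss is at most $\big(14+96\kappa(1+4\kappa)\big)\eps\eta M\le500\kappa^2\eps\eta M$.
\end{proof}

\begin{theorem}
\label{thm:approx}
The procedure in Figure~\ref{fig:algo} returns a set of expected value at least $(\frac12-128\kappa^2\eps)M$.
\end{theorem}
\begin{proof}
Initially, for every shift $s$, the point $\p+s\ones$ is within $3\eps$ of $\ones_O$ in each coordinate. By Lemma~\ref{lem:stable} and the non-negativity of $f$, we have $\Psi^{(0)}\ge2(1-6\eps)M$. At the end $\x=\y=\p$, so $\Psi^{(L)}=4G_\cP(\x)$. Since $L\eta\le1$, Lemma~\ref{lem:invariant} yields
\[ 4\,\E\,G_\cP(\x)\ge2M-12\eps M-500\kappa^2\eps M\ge(2-512\kappa^2\eps)M . \]
The final point $\x$ is flat, so $G_\cP(\x)$ is an average of values of unions of classes. The returned set is at least as good as this average.
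\end{proof}

\smallskip
{\bf Analysis of the number of rounds and queries.} It remains to remove the random choices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the classes of $\cQ$ in the order of their smallest elements. The choice on line~\ref{line:hash} is then specified by a map $[4KN]\to[K]$, and a whole run is specified by one of $K^{4KNL}$ sequences of maps. This number does not depend on $n$.

We perform all of these runs side by side and return the best set. Its value is at least the expectation in Theorem~\ref{thm:approx}. The number of rounds is $L+1\le\eps^{-3}$. By \eqref{eq:queries}, the total number of queries is at most
\[ K^{4KNL}\cdot(L+1)\cdot2^{O(KN)}\cdot n=2^{O(\eps^{-21}\log(1/\eps))}\cdot n . \]
Dividing $\eps$ by a suitable absolute constant completes the proof.
\end{proof}

\section{Fewer Rounds with Polynomially Many Queries}
\label{sec:rounds}

In this section we prove Theorem~\ref{thm:rounds}. We assume that $\eps\le1/4$ is a power of $1/2$. Let $F$ be the multilinear extension of $f$. We recall from~\cite{CCPV11} that $\vu\le\vw$ implies $\nabla F(\vu)\ge\nabla F(\vw)$, and hence
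\begin{equation}
\label{eq:concave}
\ip{\nabla F(\vw)}{\vw-\vu}\le F(\vw)-F(\vu)\le\ip{\nabla F(\vu)}{\vw-\vu}.
\end{equation}
A \emph{grid point} is a point of $[0,1]^V$ whose coordinates are multiples of $\eps^2$.

\begin{lemma}
\label{lem:estimate}
There is a distribution on vectors $\vec\theta\in[0,1)^V$, independent of $f$ and with support of size $n^{\poly(1/\eps)}$, such that $\tilde F(\vu)=\E f(\{i:\theta_i<u_i\})$ satisfies $F(\vu)-\eps^3M\le\tilde F(\vu)\le F(\vu)$ at every grid point.
\end{lemma}
\begin{proof}
Write $\eps^2=2^{-\ell}$. Given sets $B_1,\dots,B_\ell$, let $\theta_i=\sum_{j:\,i\notin B_j}2^{-j}$. If the sets are independent and uniform, then the expectation in the statement equals $F(\vu)$.

If all sets other than $B_j$ are fixed, then $\{i:\theta_i<u_i\}$ has the form $W\cup(B_j\cap U)$ for fixed sets $W$ and $U$. Its value is a non-negative submodular function of $B_j$. We replace the uniform sets one at a time by independent samples from the distribution $\cD_{n,\eps^3/\ell}$ of Theorem~\ref{thm:auv}(b). Each replacement multiplies the expectation by a factor in $[1-\eps^3/\ell,\,1]$.
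\end{proof}

{\bf The algorithm.} We perform one run for each $\tau\in\{\eps,2\eps,\dots,1/2\}$, all in parallel. A run starts from $\x=\tau\ones$ and $\y=(1-\tau)\ones$, and repeats the following step until $\x=\y$. Compute the greedy vectors $\va$ and $\vb$ of the set functions
\[ h_{\x}(T)=\frac{\tilde F(\x+\eps^2\ones_T)-\tilde F(\x)}{\eps^2},\qquad h_{\y}(T)=\frac{\tilde F(\y-\eps^2\ones_T)-\tilde F(\y)}{\eps^2}. \]
Choose $r_i\in\Gamma_\eps$ to maximize $\psi(r_i;a_i,b_i)$, and move to $\x'=\x+\eps\vr$ and $\y'=\y-\eps(\ones-\vr)$. At the end, evaluate all the sets that occur in the definition of $\tilde F(\x)$. The algorithm returns the best set over all runs.

All the points that arise are grid points. The functions $h_{\x}$ and $h_{\y}$ are submodular, because for fixed $\vec\theta$ the sampled sets have the forms $W\cup(T\cap U)$ and $W\setminus(T\cap U)$. The algorithm uses at most $1/\eps$ rounds and $n^{\poly(1/\eps)}$ queries.

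\smallskip
{\bf Analysis of the approximation guarantee.} Let $\vA=\nabla F(\x)$, $\vB=-\nabla F(\y)$ and $\Phi=\ip{\vA+\vB}{\ones}$. Define $\p$ as before, and let $\Psi=F(\x)+F(\y)+2F(\p)$. Primes denote the same quantities after a step. Note that $\vA+\vB\ge\vec0$, $\vA'\le\vA$ and $\vB'\le\vB$.

\begin{lemma}
\label{lem:gradient}
In every step, $\|\va-\vA\|_1+\|\vb-\vB\|_1\le\Phi-\Phi'+6\eps M$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:greedy}, Lemma~\ref{lem:estimate} and \eqref{eq:concave} give $\va(T)\le h_{\x}(T)\le\vA(T)+\eps M$ for every $T$. Thus $\sum_i(a_i-A_i)^+\le\eps M$. Since $\x'\ge\x+\eps^2\ones$, they also give $\va(V)=h_{\x}(V)\ge\vA'(V)-\eps M$. Therefore
\[ \|\va-\vA\|_1=2\sum_i(a_i-A_i)^++\vA(V)-\va(V)\le\vA(V)-\vA'(V)+3\eps M. \]
The same argument applies to $\vb$, because $\y'\le\y-\eps^2\ones$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
We choose the starting point as in the preprocessing step of~\cite{CFK19}. The function $\varphi(t)=\ip{\nabla F(t\ones)-\nabla F((1-t)\ones)}{\ones}$ is non-increasing, and $\varphi(1/2)=0$. Consider the run with the smallest $\tau$ such that $\varphi(\tau)\le4M$. Throughout this run, $0\le\Phi\le4M$. At its start, $F(\x)+F(\y)\ge\int_0^\tau\varphi(t)\,dt\ge4(\tau-\eps)M$, and $F(\p)\ge(1-2\tau)M$ by Lemma~\ref{lem:stable}. So initially $\Psi\ge(2-4\eps)M$.

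Consider one step. By \eqref{eq:concave},
\[ F(\x')-F(\x)+F(\y')-F(\y)\ge\eps\ip{\vA'}{\vr}+\eps\ip{\vB'}{\ones-\vr}\ge\eps\ip{\vA}{\vr}+\eps\ip{\vB}{\ones-\vr}-\eps(\Phi-\Phi'). \]
The segment from $\p$ to $\p'$ lies in the box $[\x,\y]$, where $-\vB\le\nabla F\le\vA$. Hence
\[ F(\p')-F(\p)\ge-\eps\sum_{i\notin O}r_iB_i-\eps\sum_{i\in O}(1-r_i)A_i . \]
It follows that $\Psi'-\Psi\ge\eps\sum_i\psi(r_i;A_i,B_i)-\eps(\Phi-\Phi')$.

The function $\psi$ is $2$-Lipschitz in each of its last two arguments. By the choice of $r_i$ and Lemma~\ref{lem:rate},
\[ \psi(r_i;A_i,B_i)\ge-3\eps(A_i+B_i)-4\big(|a_i-A_i|+|b_i-B_i|\big). \]
Together with Lemma~\ref{lem:gradient} and $\Phi\le4M$, this gives $\Psi'-\Psi\ge-36\eps^2M-5\eps(\Phi-\Phi')$.

There are at most $1/\eps$ steps, and $\Phi$ decreases by at most $4M$ in total. At the end of the run we therefore have $4F(\x)=\Psi\ge(2-60\eps)M$. The returned set has value at least $\tilde F(\x)\ge(\frac12-16\eps)M$, and the theorem follows by rescaling $\eps$.
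\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:lower}}

We use a weighted version of the complete bipartite directed cut from~\cite{FMV11}. For $\vu\in[-1,1]^V$ with $\vu(V)=0$, define
\[ \sigma^{+}(S)=\frac1n\sum_{i\in S}(1+u_i),\qquad \sigma^{-}(S)=\frac1n\sum_{i\in S}(1-u_i),\qquad f_{\vu}(S)=\sigma^+(S)\,\big(1-\sigma^-(S)\big). \]
Both $\sigma^+$ and $\sigma^-$ are probability measures on $V$, so $f_{\vu}$ is non-negative. The marginal value of an element $i\notin S$ is $\sigma^+(\{i\})\big(1-\sigma^-(S\cup\{i\})\big)-\sigma^+(S)\sigma^-(\{i\})$. This is non-increasing in $S$, so $f_{\vu}$ is submodular. If $\vu(S)=0$, then $f_{\vu}(S)=f_{\vec0}(S)=\frac{|S|}{n}\big(1-\frac{|S|}{n}\big)\le\frac14$.

Run the algorithm on $f_{\vec0}$, and suppose that it makes $q$ queries. Consider the polytope of all $\vu\in[-1,1]^V$ such that $\vu(S)=0$ for $S=V$, for every queried set $S$, and for the returned set $S$. The polytope contains $\vec0$, so it has a vertex $\vu$. At most $q+2$ coordinates of this vertex differ from $\pm1$.

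The algorithm receives the same answers on $f_{\vu}$ as on $f_{\vec0}$. It therefore returns the same set, whose value is at most $1/4$. On the other hand, the set $S^*=\{i:u_i\ge0\}$ satisfies
\[ f_{\vu}(S^*)\ge1-\sigma^+(V\setminus S^*)-\sigma^-(S^*)=1-\frac1n\sum_{i\in V}(1-|u_i|)\ge1-\frac{q+2}{n}. \]
The approximation guarantee forces $\rho\big(1-\frac{q+2}{n}\big)\le\frac14$, which is the claimed bound. \qed

\end{document}
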